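\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=72pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ol}{\mathcal{O}_\lambda}
\newcommand{\Nl}{\mathcal{N}_\lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\bD}{\overline{\Delta}}

\begin{document}

\title{Stems and continua of Gelfand-Cetlin fibers}
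\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim and Oh found a continuum of non-displaceable Gelfand-Cetlin tori, degenerating to a non-torus fiber, in each monotone complete flag manifold. We determine all monotone partial flag manifolds with this property. The only exceptions are the projective spaces and the Grassmannians $\Gr(2,p)$ with $p$ prime, and in these every fiber but one is displaceable. For an arbitrary Kirillov-Kostant-Souriau form on an arbitrary partial flag manifold, we give an explicit necessary and sufficient condition for the central torus to be a limit of other non-displaceable fibers. We also classify the non-displaceable fibers of all co-adjoint orbits of $U(4)$, and of $\Gr(2,n)$ when $n$ is a product of two primes. The main tool is a criterion for displaceability derived from the Ginzburg-Weinstein diffeomorphism.
\end{abstract}

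\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be a non-constant sequence of real numbers, normalized to have sum zero. The hermitian matrices with spectrum $\lambda$ form a partial flag manifold $\Ol$ with a Kirillov-Kostant-Souriau form $\omega_\lambda$. The eigenvalues of the leading principal submatrices define the \emph{Gelfand-Cetlin system} (\emph{GC system}) $\Phi_\lambda\colon\Ol\to\Delta_\lambda$ of Guillemin and Sternberg \cite{GS}. We write $L(\bu)=\Phi_\lambda^{-1}(\bu)$ and study the set
\[
\Nl=\{\bu\in\Delta_\lambda : L(\bu)\text{ cannot be displaced by a Hamiltonian diffeomorphism}\}.
\]

Nishinou, Nohara and Ueda \cite{NNU} showed that $\Nl$ is not empty. It contains a distinguished interior point $\bu_0$, the \emph{center}, which we recall in Section~\ref{sec:GC}. If $\Nl=\{\bu_0\}$, then $L(\bu_0)$ is a \emph{stem} in the sense of \cite{EP}. Pabiniak \cite{Pa} proved that this happens for the non-monotone forms on $\F(3)$. In the opposite direction, Cho, Kim and Oh \cite[Theorems C and D]{CKO}, \cite{CKO2} proved that for a monotone complete flag manifold $\F(n)$, $n\ge3$, the set $\Nl$ contains segments joining $\bu_0$ to the positions of non-torus fibers. For Grassmannians, the monotone $U(k)$-fiber of $\Gr(k,2k)$ is non-displaceable \cite{NU,EL}, and the non-torus fibers of $\Gr(2,p)$ are displaceable for $p$ prime \cite[Theorem E]{CKO}.

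Our first result gives the exact range of the theorem of Cho, Kim and Oh. Call a partial flag manifold \emph{simple} if it is a projective space, or if it is $\Gr(2,p)$ or $\Gr(p-2,p)$ for a prime $p$.

\begin{thmx}\label{thmA}
Let $(\Ol,\omega_\lambda)$ be a monotone partial flag manifold.
\begin{enumerate}
\item If $\Ol$ is simple, then $\Nl=\{\bu_0\}$.
\item Otherwise $\Nl$ contains a segment from $\bu_0$ to the boundary of $\Delta_\lambda$. The fibers over it form a continuum of non-displaceable Lagrangian tori which degenerates to a non-displaceable non-torus Lagrangian fiber.
\end{enumerate}
\end{thmx}

To remove the monotonicity assumption, we break $\lambda$ into monotone pieces.

\begin{definition}\label{def:factors}
Let $x_1\ge\dots\ge x_m$ be a non-constant sequence with mean $\bar x$. Its \emph{scale} is
\[
\max_{0<j<m}\ \frac{(x_1-\bar x)+\dots+(x_j-\bar x)}{j(m-j)}>0 .
\]
If the maximum is attained exactly at $n_1<\dots<n_r$, we cut the sequence after these positions and record the flag manifold $\F(n_1,\dots,n_r;m)$. Apply this to $\lambda$, then to each non-constant piece, and so on. The recorded manifolds are the \emph{factors} of $\lambda$. We say that $\lambda$ is \emph{simple} if all its factors are simple.
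\end{definition}

For instance, the factors of $(7,0,-3,-4)$ are $\C P^3,\C P^2,\C P^1$, and those of $(5,3,-3,-5)$ are $\Gr(2,4),\C P^1,\C P^1$. Neither list changes under a small perturbation of $\lambda$.

\begin{thmx}\label{thmB}
For every $\lambda$, the center $\bu_0$ is an isolated point of $\Nl$ if and only if $\lambda$ is simple. If $\lambda$ is not simple, then $\Nl$ contains a segment issuing from $\bu_0$. If all factors of $\lambda$ are projective spaces, then $\Nl=\{\bu_0\}$.
\end{thmx}

In particular, for $n\ge4$ continua of non-displaceable tori occur for an open set of symplectic forms, and so do stems.

We can determine $\Nl$ completely in some non-simple cases. For $x\in L(\bu)$, let $x^{(k)}$ be the leading $k\times k$ submatrix, and let $h(j,l)=h_{jl}$ be the sum of the $j$ largest eigenvalues of $x^{(j+l)}$. This is a linear function of $\bu$. A finite list of numbers is \emph{tied} if its maximum occurs at least twice.

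\begin{thmx}\label{thmC}
\begin{enumerate}
\item Let $n=4$ and let $\lambda$ be arbitrary. Then $\bu\in\Nl$ if and only if $h(k,0)=0$ for all $k$ and the following four lists are tied:
\begin{gather*}
(2h_{11},\,h_{12},\,h_{21}),\qquad (2h_{12},\,h_{22},\,h_{11}+h_{13}),\qquad (2h_{21},\,h_{22},\,h_{11}+h_{31}),\\
(h_{13},\,h_{31},\,h_{11}+h_{12},\,h_{11}+h_{21}).
\end{gather*}
\item Let $\lambda=(n-2,n-2,-2,\dots,-2)$, so that $\Ol=\Gr(2,n)$, and let $n$ be a product of two primes, possibly equal. Then $\bu\in\Nl$ if and only if $h(k,0)=0$ for all $k$ and there are a prime $d\mid n$ and $\eta\in[0,1]$ such that, for $0<c<n$, the largest eigenvalue of $x^{(c)}$ is $c-1-\eta$ when $d\mid c$ and $c-1$ otherwise.
\end{enumerate}
\end{thmx}

For example, the two non-torus fibers of $\Gr(2,6)$ left undecided in \cite[Section 9.1]{CKO} are both non-displaceable.

Two questions remain open. We do not determine all of $\Nl$ for a general non-simple $\lambda$. Also, when $\lambda$ is simple, is not monotone and has a factor $\Gr(2,p)$ with $p\ge5$, we prove only that $\bu_0$ is isolated, and not that it is the only point of $\Nl$.

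Part~\ref{part1} contains the displacement results. Alekseev and Meinrenken \cite{AM} identified the GC system with the system of singular values of the leading blocks of a triangular matrix. We show that any nested sequence of diagonal blocks gives a Hamiltonian conjugate of this system. A non-displaceable fiber therefore yields a matrix with prescribed singular values along two sequences at once, and determinantal identities restrict $\bu$. The scaling limit used here is the one studied in \cite{APS,ALL}. A similar passage from singular values to valuations appears in Speyer's work on Horn's problem \cite{Sp}.

Part~\ref{part2} constructs the segments from critical points of the potential function of \cite{NNU}. The description of these critical points by Toeplitz matrices goes back to Peterson and Rietsch \cite{R1,R2}; see also \cite{Cas} for Grassmannians and \cite{Lu} for its tropical form. For Grassmannian factors we need $p$-adic valuations. Sun \cite{Su} recently used the $2$-adic valuation in Hamiltonian Floer theory to obtain a continuum of non-displaceable tori in $\C P^2$, and suggested that a Lagrangian version should exist.

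\section{Gelfand-Cetlin systems and their centers}\label{sec:GC}

\subsection{Height functions}

Let $\mathcal H_n\cong\mathfrak u(n)^*$ be the Poisson manifold of hermitian matrices. As in \cite{CKO}, the coordinate $u_{i,j}$ is the $i$-th largest eigenvalue of $x^{(i+j-1)}$, and it is placed in the box $(i,j)$. The polytope $\Delta_\lambda$ is given by $u_{i,j+1}\ge u_{i,j}\ge u_{i+1,j}$ and $u_{i,n+1-i}=\lambda_i$.

The \emph{height function} $h$ of $\bu$ is defined on $\Sigma_n=\{(j,l)\in\Z_{\ge0}^2: j+l\le n\}$, and
\begin{equation}\label{eq:uh}
u_{i,j}=h(i,j-1)-h(i-1,j).
\end{equation}
A point $(j,l)$ lies on the \emph{axes} if $jl=0$. Otherwise it is a \emph{top} point if $j+l=n$, and an \emph{inner} point if $j+l<n$. The subscripts $E,W,N,S$ denote the values of a function at $(j+1,l)$, $(j-1,l)$, $(j,l+1)$, $(j,l-1)$.

\begin{proposition}[{\cite[Theorem A, Sections 7 and 9.1]{CKO}}]\label{prop:CKO}
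Each fiber $L(\bu)$ is an isotropic submanifold. It is a Lagrangian torus exactly when $\bu$ is an interior point. If it is non-displaceable, then all diagonal entries of $x\in L(\bu)$ are equal, that is, $h$ vanishes on the axes.
\end{proposition}

The Poisson automorphism $x\mapsto-\bar x$ replaces such a function $h(j,l)$ by $h(l,j)$. We call this symmetry \emph{transposition}. For fixed $\lambda$, the next lemma is in \cite[Section 10.3]{CKO}.

\begin{lemma}\label{lem:closed}
The set of pairs $(\lambda,\bu)$ with $\bu\in\Nl$ is closed.
\end{lemma}

\begin{proof}
Extend a Hamiltonian displacing $L(\bu)$ to $\mathcal H_n$. Its flow is Hamiltonian on each orbit and displaces a neighborhood of $L(\bu)$ in $\mathcal H_n$. This neighborhood contains all nearby fibers, because the GC map on $\mathcal H_n$ is continuous and proper.
\end{proof}

\subsection{Blocks and the center}

The index sets of $\lambda$ and of all the pieces in Definition~\ref{def:factors} are called \emph{blocks}. A block is either \emph{cut} or \emph{constant}, and we give constant blocks the scale $0$. For a block $v=\{j_0+1,\dots,n-l_0\}$ of size $m$, we use the local coordinates
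\[
[j,l]=(j_0+j,\,l_0+l),\qquad (j,l)\in\Sigma_m .
\]

A point $(j,l)$ off the axes \emph{belongs} to the smallest block containing $j$ and $n+1-l$. Let $\mu(j,l)$ be the scale of that block. If $v$ has the factor $\F(n_1,\dots,n_r;m)$, the points belonging to $v$ are the $[j,l]$ with $(j,l)$ in the \emph{ladder}
\[
\Gamma(n_1,\dots,n_r;m)=\bigcup_{i=1}^r\{1,\dots,n_i\}\times\{1,\dots,m-n_i\}.
\]
The points belonging to cut blocks form the ladder $\Gamma_\lambda$ of $\Ol$, which indexes the non-constant coordinates $u_{i,j}$. Put
\[
h^0(j,l)=\sum_{i=1}^j\sum_{k=1}^l\mu(i,k),\qquad A=2h^0-h^0_E-h^0_W,\qquad B=2h^0-h^0_N-h^0_S .
\]
The array $\mu$ is the ideal filling of Judd \cite{J}.

\begin{lemma}\label{lem:center}
\begin{enumerate}
\item The pieces of a cut block have strictly smaller scale than the block.
\item At an inner point, $A,B\ge0$ and $AB=0$. Moreover $A=0$ (resp.\ $B=0$) if and only if the eastern (resp.\ northern) neighbor belongs to the same block.
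\item $h^0$ is the height function of an interior point $\bu_0$ of $\Delta_\lambda$.
\item $\omega_\lambda$ is monotone if and only if there is only one cut block.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_j$ be the centered partial sums of a cut block of size $m$ and scale $t$. The function $H_j-tj(m-j)$ vanishes at $0$, at $m$ and at the cuts, and is negative elsewhere. On a piece of size $m'$, subtract the linear interpolation from both terms. This shows that the centered partial sums of the piece are less than $tj(m'-j)$ for $0<j<m'$, which is (1).

Let $t_a=\mu(a,n-a)$. By (1),
\begin{equation}\label{eq:mu}
\mu(j,l)=\max(t_j,\dots,t_{n-l}).
\end{equation}
Now (2) follows from $A(j,l)=\sum_{k\le l}(\mu(j,k)-\mu(j+1,k))$ and the analogous formula for $B$.

Consider $t\sum(\mathbf e_a-\mathbf e_c)$, summed over the pairs $a<c$ in different pieces of a cut block. This vector is constant on each piece, and its partial sums at the cuts are $tn_i(m-n_i)=H_{n_i}$. By induction,
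\[
\lambda=\sum_{a<c}\mu(a,n+1-c)(\mathbf e_a-\mathbf e_c).
\]
Hence $h^0(j,n-j)=\lambda_1+\dots+\lambda_j$. The point defined by $h^0$ through \eqref{eq:uh} satisfies
\[
u_{i,j}-u_{i+1,j}=\mu(i,j)+A(i,j-1),\qquad u_{i,j+1}-u_{i,j}=\mu(i,j)+B(i-1,j).
\]
These numbers are non-negative, and are positive for $(i,j)\in\Gamma_\lambda$. This proves (3).

Finally, $\omega_\lambda$ is monotone exactly when $\lambda=t\sum_{\lambda_a>\lambda_c}(\mathbf e_a-\mathbf e_c)$ for some $t>0$ \cite[Section 2]{NNU}. This holds if there is one cut block. Conversely, the partial sums of such a $\lambda$ interpolate the strictly concave function $tj(n-j)$ linearly between the jumps of $\lambda$, so the first cut is made at all the jumps.
\end{proof}

We call the points $[0,l]$ and $[j,0]$ the \emph{frame} of the block $v$. The points $[0,1],\dots,[0,m]$ either lie on an axis or all belong to one larger block. In the latter case $B=0<A$ at $[0,l]$ for $0<l<m$. The transposed statement holds for the points $[j,0]$. In particular, $h^0$ is affine along each side of the frame.

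\subsection{Valued fields}

A \emph{valued field} is a field with a non-Archimedean real valuation $\val$, which may be non-trivial on $\Q$. We put $\deg=-\val$, and a \emph{unit} is an element of degree zero. If a sum vanishes, then the degrees of its terms are tied. We freely enlarge valued fields so that they are complete and algebraically closed with value group $\R$. The group of units is then divisible, so there is a homomorphism $a\mapsto T^a$ with $\val(T^a)=a$.

\part{Displaceability of Gelfand-Cetlin fibers}\label{part1}

\section{A criterion for displaceability}

A \emph{chain} is a sequence of intervals $I_1\subset\dots\subset I_n=\{1,\dots,n\}$ with $|I_k|=k$. The \emph{leading} chain has $I_k=\{1,\dots,k\}$, and the \emph{trailing} chain has $I_k=\{n-k+1,\dots,n\}$. For an upper triangular matrix $b$, let $b^I$ be the diagonal block indexed by $I$. Let $\Delta_a(j,l)$ be the upper right $j\times j$ minor of $b^I$ for $I=\{a+1,\dots,a+j+l\}$.

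\begin{theorem}\label{thm:criterion}
Suppose that $L(\bu)$ is non-displaceable, and fix two chains. Then there is a unipotent upper triangular matrix $b$ over a valued field with the following property. Whenever $I=\{a+1,\dots,a+j+l\}$ occurs in one of the chains,
\[
\deg\Delta_a(j,l)=h(j,l),
\]
and no $j\times j$ minor of $b^I$ has larger degree.
\end{theorem}

Let $\mathcal B_n$ be the group of complex upper triangular matrices with positive diagonal. It is the Poisson-Lie group dual to $U(n)$, defined by the Manin triple $(\mathfrak{gl}_n(\C),\mathfrak u(n),\operatorname{Lie}\mathcal B_n)$ with a multiple of the pairing $\operatorname{Im}\operatorname{tr}(XY)$. The projection $\mathcal B_n\to\mathcal B_k$ to the leading block is a Poisson map.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{AM}; see also \cite[Section 2]{ALL}}]
For a suitable normalization of the pairing, there is a Poisson diffeomorphism $\gamma\colon\mathcal H_n\to\mathcal B_n$ with the following property. For each $k$, the singular values of the leading $k\times k$ block of $\gamma(x)$ are the numbers $e^{\xi/2}$, where $\xi$ runs over the eigenvalues of $x^{(k)}$.
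\end{theorem}

Let $w_0$ be the anti-diagonal permutation matrix and put $\iota(b)=w_0b^*w_0$. This involution of $\mathcal B_n$ preserves singular values. More generally, $\iota(b)^I$ and $b^{\,n+1-I}$ have the same singular values.

\begin{lemma}\label{lem:iota}
The map $\iota$ restricts to a Hamiltonian diffeomorphism of each leaf $\gamma(\Ol)$.
\end{lemma}

\begin{proof}
The automorphism $g\mapsto w_0(g^{t})^{-1}w_0$ preserves the Manin triple and its pairing, so it is Poisson on $\mathcal B_n$. Complex conjugation preserves the triple and reverses the pairing, so it is anti-Poisson. Inversion in a Poisson-Lie group is anti-Poisson. The composite $\iota$ of the three maps is therefore Poisson.

Thus $\Psi=\gamma^{-1}\iota\gamma$ is a Poisson diffeomorphism of $\mathcal H_n$ which preserves spectra. Since the bracket is linear, so is $\Psi_t(x)=\Psi(tx)/t$ for $0<t\le1$. The family extends smoothly to $t=0$ by $\Psi_0=d_0\Psi$. The map $\Psi_0$ is dual to an automorphism of $\mathfrak u(n)$ and preserves spectra, so it is conjugation by a unitary matrix. Hence $\Psi|_{\Ol}$ is symplectically isotopic to the identity. It is Hamiltonian because $\Ol$ is simply connected.
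\end{proof}

For a chain $\mathcal I$, let $L_{\mathcal I}(\bu)$ be the set of $b\in\mathcal B_n$ such that $b^{I_k}$ has the singular values $e^{u_{i,k+1-i}/2}$ for every $k$. For the leading chain this is $\gamma(L(\bu))$.

\begin{lemma}\label{lem:chains}
For fixed $\bu$, the sets $L_{\mathcal I}(\bu)$ are mapped to one another by Hamiltonian diffeomorphisms of $\gamma(\Ol)$.
\end{lemma}

\begin{proof}
We compare $\mathcal I$ with the leading chain by induction on $n$. After applying $\iota$ if necessary, we may assume that $I_{n-1}=\{1,\dots,n-1\}$. The two sets are then the preimages in $\gamma(\Ol)$ of the corresponding subsets of a leaf of $\mathcal B_{n-1}$. By induction, a Hamiltonian flow on that leaf maps one subset to the other. Extend its Hamiltonian to $\mathcal B_{n-1}$ and pull it back to $\gamma(\Ol)$. Since the projection is Poisson, the new flow covers the old one, and so maps one preimage onto the other.
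\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For each positive integer $\sigma$, the fiber $L(2\sigma\bu)\subset\mathcal O_{2\sigma\lambda}$ is non-displaceable. By Lemma~\ref{lem:chains} there is $b_\sigma\in\mathcal B_n$ whose blocks along both chains have the singular values $e^{\sigma u_{i,j}}$.

Fix a non-principal ultrafilter on the positive integers. For a complex sequence $z=(z_\sigma)$ of at most exponential growth, let $\deg z$ be the limit of $\sigma^{-1}\log|z_\sigma|$ along it. These sequences, modulo those of degree $-\infty$, form a valued field $K$, in which the non-zero constants are units. The sequence $(b_\sigma)$ defines a matrix $b$ over $K$.

The product of the $j$ largest singular values of a matrix is comparable to the modulus of its largest $j\times j$ minor. Hence, for $I$ in either chain, the largest degree of a $j\times j$ minor of $b^I$ is $h(j,|I|-j)$. Since $h(k,0)=0$, the diagonal entries of $b$ are units. After dividing the rows by them, we may assume that $b$ is unipotent.

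Finally, replace $b$ by $g_1bg_2$, where $g_1,g_2$ are generic complex unipotent upper triangular matrices. This replaces $b^I$ by $g_1^Ib^Ig_2^I$ and preserves the largest degrees. By the Cauchy-Binet formula, the new upper right minor is a linear combination of all the old $j\times j$ minors of $b^I$. The coefficients are products of Pl\"ucker coordinates on two big cells, so they are linearly independent polynomials in $(g_1,g_2)$. For generic $g_1,g_2$ the terms of largest degree therefore do not cancel.
\end{proof}

For unipotent $b$ we have $\Delta_a(j,0)=\Delta_a(0,l)=1$, and the Desnanot-Jacobi identity reads
\begin{equation}\label{eq:DJ}
\Delta_a(j,l)\Delta_{a+1}(j,l)=\Delta_a(j+1,l)\Delta_{a+1}(j-1,l)+\Delta_a(j,l+1)\Delta_{a+1}(j,l-1).
\end{equation}

\begin{corollary}\label{cor:tied}
If $L(\bu)$ is non-displaceable, then $(2h,\ h_E+h_W,\ h_N+h_S)$ is tied at every inner point.
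\end{corollary}

\begin{proof}
Let $k=j+l$. Take one chain through $\{2,\dots,k\}\subset\{1,\dots,k\}\subset\{1,\dots,k+1\}$ and another through $\{2,\dots,k+1\}$. Then apply \eqref{eq:DJ} with $a=0$.
\end{proof}

\section{Towers of projective spaces}

In this section we prove the following.

\begin{theorem}\label{thm:tower}
If all factors of $\lambda$ are projective spaces, then every fiber other than $L(\bu_0)$ is displaceable.
\end{theorem}

Let $L(\bu)$ be non-displaceable, and let $v=\{j_0+1,\dots,n-l_0\}$ be a cut block of size $m\ge3$ and scale $\tau$. Assume that
\begin{equation}\label{eq:hyp}
h(j,l)=h^0(j,l)\quad\text{whenever } j\le j_0\text{ or } l\le l_0 ,
\end{equation}
and define a function on $\Sigma_m$ by
\[
g(j,l)=h[j,l]-h[j,0]-h[0,l]+h[0,0]-\tau jl .
\]
Besides Corollary~\ref{cor:tied}, we need a relation between the two opposite sides of $\Sigma_m$. When $j_0=l_0=0$, it comes from the identity $\sum_c b_{1c}(b^{-1})_{cn}=0$.

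\begin{lemma}\label{lem:pairing}
The following conditions cannot all hold:
\[
g(1,l)<0\ \ (0<l<m-1),\qquad g(1,m-1)=0,\qquad g(j,1)<0\ \ (0<j\le m-1).
\]
\end{lemma}

\begin{proof}
Suppose that they hold. Apply Theorem~\ref{thm:criterion} to the leading and trailing chains, and let $b_1,\dots,b_n$ be the rows of $b$. The \emph{peak set} of a vector $\xi$ is the set of $l\in\{0,\dots,m-1\}$ at which $\deg\xi(l_0+1+l)-\tau l$ is largest.

\smallskip
\noindent\textbf{Step 1.} We find a linear combination $\rho$ of $b_1,\dots,b_{j_0+1}$ which vanishes at all $c>n-j_0$ and has the peak set $\{0,m-1\}$.

For $1\le c\le n-j$, let $D_j\xi(c)$ be the determinant with rows $b_1,\dots,b_j,\xi$ and columns $c,\dots,c+j$, divided by $\Delta_0(j,c-1)$. Put
\[
\pi_j(c)=D_{j-1}b_j(c)=\frac{\Delta_0(j,c-1)}{\Delta_0(j-1,c-1)},\qquad r_j(c)=\frac{\pi_j(c+1)}{\pi_j(c)} .
\]
Then
\begin{equation}\label{eq:D}
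D_j\xi(c)=D_{j-1}\xi(c+1)-r_j(c)\,D_{j-1}\xi(c).
\end{equation}
Indeed, both sides are linear forms in $\xi(c),\dots,\xi(c+j)$ which vanish on $b_1,\dots,b_j$ and have last coefficient $1$. For $j\le j_0$ and $l_0<c\le n-j_0$, we get from \eqref{eq:hyp} and \eqref{eq:mu} that
\[
\deg r_j(c)=\mu(j,c)=\max(t_j,\dots,t_{j_0}).
\]
This number is independent of $c$ and is larger than $\tau$.

Since $\Delta_0(j_0,n-j_0)\ne0$, we can subtract from $b_{j_0+1}$ a combination of the earlier rows to get a vector $\rho$ vanishing at all $c>n-j_0$. We have $D_{j_0}\rho=\pi_{j_0+1}$, and $\deg\pi_{j_0+1}(l_0+1+l)-\tau l$ equals $g(1,l)$ plus a constant. So $D_{j_0}\rho$ has the peak set $\{0,m-1\}$. For $j\le j_0$, solving \eqref{eq:D} backwards gives
\[
D_{j-1}\rho(c)=-\sum_{c'=c}^{n-j_0}\frac{D_j\rho(c')}{r_j(c)\cdots r_j(c')} .
\]
Let $M$ be the maximum of $\deg D_j\rho(c)-\tau c$ for $l_0<c\le n-j_0$. Since $\deg r_j>\tau$, each term with $c'>c$ has degree less than $M+\tau c-\deg r_j$. The term $c'=c$ attains this value exactly on the peak set. Hence $D_{j-1}\rho$ and $D_j\rho$ have the same peak set. As $D_0\rho=\rho$, Step 1 follows.

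\smallskip
\noindent\textbf{Step 2.} Put $b^\vee=w_0(b^{-1})^tw_0$. By Jacobi's theorem on complementary minors, the minor $\Delta_0(l,j)$ of $b^\vee$ equals the minor $\Delta_{n-j-l}(j,l)$ of $b$ up to sign. It therefore has degree $h(j,l)$. The transpose of Step 1 gives a combination $\rho^\vee$ of the first $l_0+1$ rows of $b^\vee$ which vanishes at all $c>n-l_0$ and has the peak set $\{0\}$.

The first $j_0+1$ rows of $b$ annihilate the last $l_0+1$ columns of $b^{-1}$. Hence
\[
0=\sum_c\rho(c)\rho^\vee(n+1-c)=\sum_{l=0}^{m-1}\rho(l_0+1+l)\,\rho^\vee\bigl(j_0+1+(m-1-l)\bigr).
\]
The term $l=m-1$ has strictly larger degree than all the others, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $L(\bu)$ be non-displaceable. The cut blocks form a nested sequence. We show, starting from the largest, that $h=h^0$ at the points belonging to each of them. By \eqref{eq:uh} this gives $\bu=\bu_0$.

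For a block $v$, the induction hypothesis is \eqref{eq:hyp}. If $m=2$, only a top point belongs to $v$, and there is nothing to prove. Let $m\ge3$. By transposition we may assume that $v$ is cut after its first element. We must show that $g(1,l)=0$ for all $l$.

The function $g$ vanishes on the axes of $\Sigma_m$. It satisfies the conclusion of Corollary~\ref{cor:tied}, since it differs from $h$ by a function which is affine in each variable. At the top points,
\[
g(j,m-j)=\sum_{i\le j,\ k\le m-j}(\mu[i,k]-\tau),
\]
which is zero for $j=1$ and negative for $1<j<m$.

Let $Z$ be the set of points off the axes at which $g(j,l)/jl$ is maximal. An inner point of $Z$ has its eastern or northern neighbor in $Z$, for otherwise $2g$ would exceed both $g_E+g_W$ and $g_N+g_S$. So every point of $Z$ is joined inside $Z$ to a top point by steps to the east and north. It follows that the maximum is $0$ and that $Z$ lies in the column $j=1$.

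By Lemma~\ref{lem:pairing}, $Z$ contains an inner point $(1,l)$. At any such point $g_E+g_W<0=2g$, so $g(1,l-1)=g(1,l+1)=0$. Hence $Z$ is the whole column.
\end{proof}

\section{Grassmannians of two-planes}

We begin with an estimate for discrete Wronskians.

\begin{lemma}\label{lem:wronskian}
Let $\eta>0$ and $k'\ge k+2$. Let $\phi_c,\psi_c$ $(k<c\le k')$ be elements of a valued field such that
\begin{enumerate}
\item $\phi_{k+1}$ and $\psi_{k+1}$ are units;
\item the numbers $\val(\phi_c)$ are non-negative, and no two consecutive ones are positive;
\item $\val(\phi_c\psi_{c+1}-\phi_{c+1}\psi_c)\ge\eta$ for $k<c<k'$.
\end{enumerate}
If $k'$ is the first index with $\val(\phi_c)\ge\eta$, then it is also the first index with $\val(\psi_c)\ge\eta$.
\end{lemma}

\begin{proof}
For $c+1<k'$, the difference $\psi_{c+1}/\phi_{c+1}-\psi_c/\phi_c$ has positive valuation. So $\psi_c/\phi_c$ is a unit for all $c<k'$. In particular $\phi_{k'-1}$ and $\psi_{k'-1}$ are units, and (3) for $c=k'-1$ gives $\val(\psi_{k'})\ge\eta$.
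\end{proof}

\subsection{The case of $\Gr(2,n)$}

Let $n\ge4$ and $\lambda=(n-2,n-2,-2,\dots,-2)$, and suppose that $h$ vanishes on the axes. For $c\ge2$, the eigenvalues of $x^{(c)}$ have the form
\[
c-1-\epsilon_c\ \ge\ c-3+\epsilon_c\ \ge\ -2=\dots=-2 .
\]
Thus $\epsilon_c\le1=\epsilon_n$. With $\epsilon_1=0$, we have $h(1,c-1)=c-1-\epsilon_c$ and $h(2,l)=2l$.

\begin{theorem}\label{thm:Gr2}
If $L(\bu)\subset\Gr(2,n)$ is non-displaceable, then all $\epsilon_c\ge0$. Moreover, for each $\eta\in(0,1]$, the set $S_\eta=\{c:\epsilon_c\ge\eta\}$ equals $\{d,2d,\dots,n\}$ for a divisor $d>1$ of $n$. In particular, $\bu=\bu_0$ if $n$ is prime.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:tied},
\begin{equation}\label{eq:eps}
\min(0,\ 2\epsilon_c,\ \epsilon_{c-1}+\epsilon_{c+1})\ \text{ is attained at least twice}
\end{equation}
for $1<c<n$. If $\min_c\epsilon_c$ were negative, this would fail at the last index attaining it. So all $\epsilon_c\ge0$. By \eqref{eq:eps} again, no two consecutive $\epsilon_c$ are positive.

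Let $k<k'$ be consecutive elements of $S_\eta$. Since $n\in S_\eta$ and $1\notin S_\eta$, it suffices to show that $k'-k=\min S_\eta$. Apply Theorem~\ref{thm:criterion} to the leading chain and a chain containing $\{k+1,\dots,c\}$ for all $c>k$. Let $G$ be the combination of the first two rows of $b$ which agrees with row $k+1$ in the last two columns. Then $b_{k+1,c}-G_c$ is zero or, up to sign, a $3\times3$ minor of $b$ divided by $\Delta_0(2,n-2)$. Its degree is thus at most $\lambda_3=-2$.

Put $\phi_c=T^{c-1}b_{1c}$ and $\psi_c=T^{c-k-1}G_c$. We obtain
\[
\val(\phi_c)=\epsilon_c,\qquad \val(\psi_k)\ge1,\qquad \val(\psi_c)=\epsilon_{c-k}\quad(c>k).
\]
The Wronskian $\phi_c\psi_{c+1}-\phi_{c+1}\psi_c$ is a constant multiple of $T^{2c}\Delta_0(2,c-1)$, so its valuation does not depend on $c$. At $c=k$ this valuation is at least $\eta$. Lemma~\ref{lem:wronskian} now gives $k'-k=\min S_\eta$.
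\end{proof}

\subsection{The case of a simple sequence}

\begin{theorem}\label{thm:isolated}
If $\lambda$ is simple, then $L(\bu)$ is displaceable for all $\bu\neq\bu_0$ close to $\bu_0$.
\end{theorem}

\begin{proof}
Let $L(\bu)$ be non-displaceable, with $\delta=h-h^0$ small. We show that $\delta=0$ on $\Gamma_\lambda$.

\smallskip
\noindent\textbf{Step 1: rigid points.} The ladder of each cut block is a rectangle. Call the points on its right and upper edges \emph{rigid}, and give the same name to the points on the axes. The frame points $[0,l]$ and $[j,0]$ of a block, with $0<j,l<m$, are then rigid.

At an inner point of a right edge we have $B=0<A$. For small $\delta$, Corollary~\ref{cor:tied} gives $2\delta=\delta_N+\delta_S$ there. So $\delta$ is affine on the segment from the top point of the rectangle down to the frame. The same holds for the upper edge. By induction from the largest block, $\delta=0$ at all rigid points.

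It remains to treat a block whose factor is, after transposition, $\Gr(2,p)$ with $p\ge5$. Put $\epsilon_c=-\delta[1,c-1]$ for $0<c<p$, and $\epsilon_p=\infty$. Then $\epsilon_1=\epsilon_{p-1}=0$, and \eqref{eq:eps} holds for $1<c<p-1$. As before, the $\epsilon_c$ are non-negative and no two consecutive ones are positive.

\smallskip
\noindent\textbf{Step 2: leading terms.} The entry $b_{j,j+l}$ occurs in $\Delta_0(j,l)$ with coefficient $\Delta_0(j-1,l)$. Hence all minors of a generic unipotent matrix lie in the ring $\mathcal R$ of integral Laurent polynomials in the independent variables $\Delta_0(j,l)$. Give $\Delta_0(j,l)$ the weight $h^0(j,l)$, and let $\bD_a(j,l)$ be the part of highest weight of $\Delta_a(j,l)$.

Using \eqref{eq:DJ} and Lemma~\ref{lem:center}(2), induction on $a$ and then on $j+l$ shows the following.
\begin{itemize}
\item $\bD_a(j,l)$ has weight $h^0(j,l)$ and is positive when all variables equal $1$.
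\item The $\bD_a$ satisfy \eqref{eq:DJ}, with the first term on the right omitted if $A>0$ and the second omitted if $B>0$.
\item At a rigid point, $\bD_a$ is a Laurent monomial in the variables at rigid points.
\end{itemize}

For $0\le a\le c\le p$, put $P(a,c)=\bD_a[1,c-a-1]$, except that $P(a,a)=0$ and $P(0,p)=0$. The relations at the points $[1,l]$ say that
\[
P(a,c)P(a+1,c+1)-P(a,c+1)P(a+1,c)=M(a,c):=\bD_a[2,c-a-1]\,\bD_{a+1}[0,c-a-1]
\]
for $a<c<p$. The relations at $[2,l]$ and $[0,l]$ give
\[
M(a,c)M(a+1,c+1)=M(a,c+1)M(a+1,c)\qquad(a+2\le c\le p-2).
\]
By the Desnanot-Jacobi identity, the contiguous $3\times3$ minors of $P$ vanish. The contiguous $2\times2$ minors do not. So, over the fraction field of $\mathcal R$, row $k$ of $P$ is a combination of rows $0$ and $1$ on the columns $c\ge k$. For $2\le k\le c<p$ we conclude that
\begin{equation}\label{eq:frieze}
P(0,c)P(k,c+1)-P(0,c+1)P(k,c)=P(0,k)\,P(k,k+1)\,\frac{M(0,c)}{M(0,k)} .
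\end{equation}

\smallskip
\noindent\textbf{Step 3: periodicity.} Let $\eta>0$ and let $k<k'$ be consecutive elements of $S_\eta=\{c\le p:\epsilon_c\ge\eta\}$. Choose $b$ as in the proof of Theorem~\ref{thm:Gr2}. Evaluate $\mathcal R$ by sending each variable $\Delta_0(j,l)$ to $T^{h^0(j,l)}$ times its value at $b$; this element has degree $\delta(j,l)$. Let $\phi_c$ and $\psi_c$ be the images of $P(0,c)$ and $P(k,c)$. Then $\val(\phi_c)=\epsilon_c$.

The terms of lower weight omitted from $\bD_k$ contribute with valuation bounded below by a positive constant, provided $\delta$ is small. Hence $\val(\psi_c)=\epsilon_{c-k}$ for $c>k$. By Step 1, the images of $P(k,k+1)$, $M(0,c)$ and $M(0,k)$ are units. So \eqref{eq:frieze} and Lemma~\ref{lem:wronskian} give $k'-k=\min S_\eta$.

Thus $\min S_\eta$ divides $p$, and $S_\eta=\{p\}$. Since $\eta$ was arbitrary, $\epsilon_c=0$ for all $c<p$.
\end{proof}

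\part{Continua of non-displaceable fibers}\label{part2}

\section{Potential functions over valued fields}

\subsection{Lagrangian Floer theory}

Attach a variable $y_{i,j}$ to each box of $\Gamma_\lambda$. Attach a parameter, denoted in the same way, to the box $[1,1]$ of each constant block. The facets $\mathfrak f$ of $\Delta_\lambda$ correspond to the pairs of adjacent boxes among these. A facet is given by a linear form $\ell_{\mathfrak f}=u_{i,j+1}-u_{i,j}$ or $u_{i,j}-u_{i+1,j}$. Let $z_{\mathfrak f}=y_{i,j+1}/y_{i,j}$ or $y_{i,j}/y_{i+1,j}$ be the corresponding monomial, and put $\mathfrak{PO}=\sum_{\mathfrak f}z_{\mathfrak f}$.

Let $\bu$ be an interior point and $L=L(\bu)$. We use the following result of \cite[Sections 8--10]{NNU}, which is summarized in \cite[Section 10.1]{CKO}. There is a compatible complex structure $J$, making $\Ol$ a flag variety, such that:
\begin{itemize}
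\item every non-constant holomorphic disc with boundary on $L$ has Maslov index at least two;
\item the discs of index two are regular and lie in one class $\beta_{\mathfrak f}$ for each facet, and in each class the count through a generic point of $L$ is $1$.
\end{itemize}
The class $\beta_{\mathfrak f}$ is the toric disc class of the facet. Its boundary is the inward normal of $\mathfrak f$ and, with the normalization of $\omega=\omega_\lambda$ in \cite{NNU}, its area is $\ell_{\mathfrak f}(\bu)$.

Over the complex Novikov field, the next proposition is the usual criterion of \cite{CO,FOOO2}. We give a proof that uses only integer counts. It combines Oh's local Floer cohomology \cite{Oh2} with Chekanov's displacement argument \cite{Ch}.

\begin{proposition}\label{prop:floer}
Let $\bu$ be an interior point. Suppose that the variables and parameters take values in a valued field $K$, that $\val(y_{i,j})=u_{i,j}$, and that $y$ is a critical point of $\mathfrak{PO}$ with respect to the variables. Then $L(\bu)$ is non-displaceable.
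\end{proposition}

\begin{proof}
The classes $\beta_{\mathfrak f}$ vary continuously with $\bu$ and with the distinct eigenvalues. Comparing areas, we see that an integral relation among them also holds among the linear forms $\ell_{\mathfrak f}$. So $\chi(\beta_{\mathfrak f})=z_{\mathfrak f}$ defines a homomorphism on their span. As the group of units is divisible, it extends to $\chi\colon H_2(\Ol,L)\to K^*$ with $\val\circ\chi=\omega$. The critical point equation is
\begin{equation}\label{eq:crit}
\sum_{\mathfrak f}\chi(\beta_{\mathfrak f})\,\partial\beta_{\mathfrak f}=0\quad\text{in }H_1(L;K).
\end{equation}

Suppose that the flow of a Hamiltonian $G$ displaces $L$, and fix $C>2\sup|G|+1$. Let $H$ be a small Hamiltonian which near $L$ is the pull-back of a generic perfect Morse function on $L$. Let $V$ be the free module, over the valuation ring of $K$, on the critical points. We count Floer strips of $H$ with boundary on $L$, for a generic family $J_t$ close to $J$ with $J_0=J_1=J$. The strips are oriented by the standard spin structure \cite{FOOO}. Each has a class $\beta\in H_2(\Ol,L)$ and receives the weight $\chi(\beta)$.

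Only strips of bounded area will occur. By Gromov compactness, we can take $H$ and $J_t-J$ so small that the class of such a strip is either zero, or has positive area and Maslov index at least two. Disc bubbles have Maslov index at least two and sphere bubbles have Chern number at least two. The moduli spaces of dimension at most one therefore behave as in \cite{Oh1}.

Let $\partial$ count the rigid strips of area at most $C$. Choose generic hypersurfaces $c_1,\dots,c_{\dim L}$ of $L$ dual to a basis of $H^1(L;\Z)$. Let $\kappa_i$ count the strips $\varphi$ of index one and area at most $C$ with $\varphi(0,0)\in c_i$. The strips in the zero class compute $H^*(L;\Z)$, and for them $\kappa_i$ is the cup product with the dual of $c_i$ \cite{Fl,Oh2}. Since the Morse function is perfect, they do not contribute to $\partial$. Let $\mathbf 1\in V$ be the generator of degree zero. Then $\partial\mathbf 1=0$ for degree reasons. By Nakayama's lemma, the elements $\kappa_{i_1}\cdots\kappa_{i_k}\mathbf 1$ generate $V$.

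Now consider the strips of index two with $\varphi(0,0)\in c_i$. The ends of this moduli space are broken strips, and constant strips with a disc bubble of index two whose boundary meets $c_i$. At each critical point the bubbles contribute $\pm\sum\chi(\beta_{\mathfrak f})\,\partial\beta_{\mathfrak f}\cdot c_i$, which vanishes by \eqref{eq:crit}. So $\partial$ anticommutes with each $\kappa_i$ modulo elements of valuation greater than $C$. It follows that all matrix entries of $\partial$ have valuation greater than $C$.

Finally, replace $H$ by $G$ on a part of the strip of length $R\ge0$. The solutions of this equation have area at least $-C$. For large $R$ none has area at most $0$, because $G$ has no chords from $L$ to $L$. Let $\mathcal K$ count the rigid solutions of area at most $0$, with $R$ free. Its entries have valuation at least $-C$. The ends of the one-dimensional moduli spaces show that $\partial\mathcal K+\mathcal K\partial\equiv\pm\mathrm{id}$ modulo the maximal ideal. But the entries of the left side have positive valuation, a contradiction.
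\end{proof}

\subsection{The ladder equation}

\begin{definition}
A \emph{solution} on a ladder $\Gamma\subset\Sigma_m$ is a function $s$ from $\Sigma_m$ to a field which equals $1$ on the axes, is non-zero on $\Gamma$, vanishes elsewhere, and satisfies
\begin{equation}\label{eq:Q}
s^2=s_Es_W+s_Ns_S
\end{equation}
at the inner points. Its \emph{values} and \emph{top values} are those on $\Gamma$. It is \emph{non-degenerate} if the Jacobian of the equations at the inner points of $\Gamma$, with respect to the values at these points, is invertible.
\end{definition}

\begin{proposition}\label{prop:ladder}
Let $\bu$ be an interior point whose height function vanishes on the axes and agrees on $\Gamma_\lambda$ with $\deg s$, for a solution $s$ on $\Gamma_\lambda$ over a valued field. Then $L(\bu)$ is non-displaceable.
\end{proposition}

\begin{proof}
Put $y_{i,j}=s(i-1,j)/s(i,j-1)$ for the variables and the parameters. By \eqref{eq:uh}, $\val(y_{i,j})=u_{i,j}$. Extend $s$ by zero to negative indices. Then $Q=(s_Es_W+s_Ns_S)/s^2$ equals $1$ at $(i,j-1)$ and at $(i-1,j)$ for all $(i,j)\in\Gamma_\lambda$. With
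\[
\Theta=\frac{s(i-1,j)\,s(i,j-1)}{s(i,j)\,s(i-1,j-1)},
\]
substitution gives
\[
\frac{y_{i,j}}{y_{i+1,j}}+\frac{y_{i,j}}{y_{i,j-1}}=\Theta\,Q(i,j-1),\qquad
\frac{y_{i-1,j}}{y_{i,j}}+\frac{y_{i,j+1}}{y_{i,j}}=\Theta\,Q(i-1,j).
\]
Here a term which does not come from a facet is omitted on the left and vanishes on the right. The difference of the two expressions is $y_{i,j}\,\partial\mathfrak{PO}/\partial y_{i,j}$. So $y$ is a critical point, and Proposition~\ref{prop:floer} applies.
\end{proof}

The next proposition reduces the search for solutions to the factors of $\lambda$.

\begin{proposition}\label{prop:assembly}
Let $F$ be a valued field. Suppose that for each cut block $v$ we have a non-degenerate solution $s_v$ over $F$ on its ladder, whose top values are units. Then there is $\delta\colon\Sigma_n\to\R$ such that $h^0+\varepsilon\delta$ is the height function of a point of $\Nl$ for all small $\varepsilon\ge0$. If some value of some $s_v$ is not a unit, then $\delta\ne0$.

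If $\omega_\lambda$ is monotone, then $\delta=\deg s_v$ on $\Gamma_\lambda$, and the conclusion holds for all $\varepsilon\ge0$ for which the point lies in $\Delta_\lambda$.
\end{proposition}

\begin{proof}
The substitution $s=T^{-h^0}\tilde s$ turns \eqref{eq:Q} on $\Gamma_\lambda$ into
\begin{equation}\label{eq:scaled}
\tilde s^{\,2}=T^A\tilde s_E\tilde s_W+T^B\tilde s_N\tilde s_S .
\end{equation}
The \emph{truncated system} is obtained by omitting the terms with a positive exponent. We construct a solution $\bar s$ of it over $F$, with unit top values, starting from the largest block.

On the frame of a block $v$ of size $m$, the truncated system forces $\bar s[j,0]=\alpha_0\alpha_1^j$ and $\bar s[0,l]=\alpha_0\alpha_2^l$. The end values $\alpha_0\alpha_1^m$ and $\alpha_0\alpha_2^m$ are units. So $\deg(\alpha_0\alpha_1^j\alpha_2^l)$ depends only on $j+l$, and it vanishes for $j+l=m$. If $v$ is cut, we put
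\[
\bar s[j,l]=\alpha_0\alpha_1^j\alpha_2^l\,s_v(j,l),\qquad \delta[j,l]=\deg\bar s[j,l]
\]
at the points belonging to $v$. By Lemma~\ref{lem:center}(2), this solves the truncated system there. If $v$ is constant, we put $\delta[j,l]=\deg(\alpha_0\alpha_1^j\alpha_2^l)$. We set $\delta=0$ on the axes.

The Jacobian of the truncated system is block triangular with invertible diagonal blocks. By \eqref{eq:uh}, adding $\varepsilon\delta$ to $h^0$ changes only the coordinates indexed by $\Gamma_\lambda$. If $v$ is a largest block for which some value of $s_v$ is not a unit, then its $\alpha_i$ are units, so $\delta\ne0$.

Now multiply the valuation of $F$ by $\varepsilon$, and then enlarge the field. Substitute $\tilde s=\bar s\,(1+\xi)$ in \eqref{eq:scaled}, with one unknown $\xi$ at each inner point of $\Gamma_\lambda$. The truncated equations vanish at $\xi=0$. Their non-zero coefficients and their Jacobian determinant have valuation $O(\varepsilon)$. The omitted terms have valuation at least $c_0-O(\varepsilon)$, where $c_0>0$ does not depend on $\varepsilon$. For small $\varepsilon$, Hensel's lemma gives an exact solution with $\val(\xi)>0$. Then $\deg s=h^0+\varepsilon\delta$ on $\Gamma_\lambda$, and Proposition~\ref{prop:ladder} applies.

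In the monotone case the omitted terms are zero. So $\bar s$ is an exact solution for every $\varepsilon$. Proposition~\ref{prop:ladder} covers the interior points of the ray, and Lemma~\ref{lem:closed} covers its end point.
\end{proof}

\section{Solvability of the ladder equation}

Fix a ladder $\Gamma=\Gamma(n_1,\dots,n_r;m)$. For $f=1+a_1z+a_2z^2+\cdots$, write $1/f(-z)=\sum e_jz^j$. The rectangular Schur functions
\[
s_f(j,l)=\det(a_{l+c-i})_{1\le i,c\le j}=\det(e_{j+c-i})_{1\le i,c\le l}
\]
satisfy \eqref{eq:Q}, by \eqref{eq:DJ} for a Toeplitz matrix. If $a_i$ has weight $i$, then $s_f(j,l)$ has weight $jl$. We use two elementary facts, the first of which follows from \eqref{eq:Q} by downward induction on $j+l$.
\begin{enumerate}
\item[(a)] If $s_f(i,m-i)=0$ for $j\le i\le m-l$, then $s_f(j,l)=0$.
\item[(b)] If $e_i=0$ for $k<i<m$, then $s_f(k,l)=e_k^l$ for $l\le m-k$. If $a_i=0$ for $m-k<i<m$, then $s_f(j,m-k)=a_{m-k}^j$ for $j\le k$.
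\end{enumerate}

\subsection{The positive solution}

The existence statement below is a special case of Rietsch's work \cite{R1}. We include a direct proof.

\begin{lemma}\label{lem:positive}
There is a non-degenerate solution on $\Gamma$ of the form $s_f$, with positive algebraic values and all top values equal to $1$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$. Start with the function which equals $1$ on $\Gamma$ and the axes, and $\eta$ elsewhere. Repeatedly replace $s$ by $\sqrt{s_Es_W+s_Ns_S}$ at the inner points. This operation preserves order and does not decrease the initial function. The iterates stay below $2^{m^2-j^2-l^2}$, so they converge to a positive function satisfying \eqref{eq:Q}. This function is $s_f$ for $a_l=s(1,l)$, because \eqref{eq:Q} determines each column from the previous two. Let $\eta\to0$ along a convergent subsequence. The limit is at least $1$ on $\Gamma$, and by (a) it is a solution on $\Gamma$.

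In logarithmic coordinates the linearized equation is
\[
2\xi=\theta(\xi_E+\xi_W)+(1-\theta)(\xi_N+\xi_S),\qquad\theta=s_Es_W/s^2\in[0,1],
\]
with $\xi=0$ on the axes and at the top points. A positive maximum of a real solution would propagate east or north to a top point. Applying this to $\pm\xi$ gives $\xi=0$. Finally, a non-degenerate zero of a system with integer coefficients is algebraic.
\end{proof}

\subsection{Solutions which are not units}

\begin{proposition}\label{prop:nonunit}
Suppose that $\F(n_1,\dots,n_r;m)$ is not simple. Then there is a non-degenerate solution on $\Gamma$, over a valued field containing $\overline\Q$, whose top values are units and which has a value that is not a unit.
\end{proposition}

\begin{proof}
\noindent\textbf{Case 1: $r\ge2$.} Consider the following $m-1$ equations for $(a_1,\dots,a_{m-1},q)\in\C^{m-1}\times\C^*$:
\[
s_f(j,m-j)=\begin{cases}q&j=n_1,\\ q^{-1}&j=n_2,\\ 1&j=n_3,\dots,n_r,\\ 0&\text{otherwise.}\end{cases}
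\]
Their zero set contains an irreducible curve through the point of Lemma~\ref{lem:positive}. By non-degeneracy, $q$ is not constant on the curve. Over its function field, $s_f$ is a non-degenerate solution on $\Gamma$.

We claim that $s_f(n_1,m-n_2)$ has a pole at every place where $q$ has a zero or a pole. Granting this, it must have a zero at a place where $q$ is a unit, and that place gives the required valuation.

Consider a place with $\deg q>0$, and put $t=\max_{l<m}\deg(a_l)/l$. Then $t>0$ by homogeneity. Let $\bar f$ be the reduction of $f(T^tz)$. Its coefficients $\bar a_1,\dots,\bar a_{m-1}$ are not all zero, and $s_{\bar f}(j,m-j)=0$ for $j\ne n_1$. By (a), we have $s_{\bar f}(n_1,m-n_1)\ne0$, and $\bar e_i=0$ for $n_1<i<m$. By (b), $s_{\bar f}(n_1,l)\ne0$ for all $l\le m-n_1$. Hence $\deg s_f(n_1,m-n_2)=tn_1(m-n_2)>0$. At a place with $\deg q<0$, the same argument gives $s_{\bar f}(j,m-n_2)\ne0$ for all $j\le n_2$. This proves the claim.

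\smallskip
\noindent\textbf{Case 2: $r=1$.} Put $k=n_1$ and $\zeta=e^{2\pi i/m}$. For a set $I$ of $k$ distinct $m$-th roots of unity, let
\[
f_I=\prod_{x\in I}(1-xz)^{-1}\equiv\prod_{x\notin I}(1-xz)\pmod{z^m},\qquad s_I=s_{f_I}.
\]
Then $s_I$ takes values in $\Z[\zeta]$ and vanishes off $\Gamma$ and the axes. By (b), its top value is a root of unity.

\smallskip
\emph{For some $I$, the restriction $s_I|_\Gamma$ takes a value, possibly zero, outside $\Z[\zeta]^*$.}

Suppose first that $m$ is composite, so that $2\le k\le m-2$. Choose a divisor $d$ with $3\le d<m$, or $d=2$ if $m=4$. One of the numbers $k$ and $m-k$ is at least $d$ and is not congruent to $-1$ modulo $d$. Indeed, the larger one is at least $d$. If it is congruent to $-1$, then $d\ge3$ and the other is congruent to $1$, hence at least $d+1$. So we can take $I$ or its complement to consist of at least one coset of the $d$-th roots of unity and at most $d-2$ further elements. Then $e_{d-1}=0$ or $a_{d-1}=0$, respectively, and this is a value of $s_I$ on $\Gamma$.

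Suppose next that $m$ is prime, so that $3\le k\le m-3$. Take $I=\{1,\zeta,\dots,\zeta^{k-2},\zeta^k\}$. If $a_1=\sum_{x\in I}x$ were invertible in $\Z[\zeta]$, Kronecker's theorem would give $a_1=\pm\zeta^c\,\overline{a_1}$. Reduction modulo $1-\zeta$ shows that the sign is $+$. The only rational relation among the $m$-th roots of unity is that their sum vanishes, so $I=\zeta^c\bar I$. This is impossible, since the cyclic sequence of gaps $(1,\dots,1,2,m-k)$ of $I$ differs from its reverse.

\smallskip
\emph{We can arrange in addition that $s_I$ has no zero on $\Gamma$.}

Join two $m$-th roots of unity if their ratio has prime power order. The resulting graph is connected. So any two $k$-element sets are related by a sequence of moves of one element along an edge. Take such a sequence from $\{1,\zeta,\dots,\zeta^{k-1}\}$ to the set found above. For the initial set, the bialternant formula writes the values of $s_I$ as ratios of non-zero Vandermonde determinants. Each move preserves $s_I$ modulo some prime ideal. Therefore the first set $I$ in the sequence which has a value outside $\Z[\zeta]^*$ has no zero value. We use this $I$, and the valuation at a prime ideal containing that value, extended to $\overline\Q$.

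\smallskip
\emph{The solution $s_I$ is non-degenerate.}

Let $s$ be a first order deformation of $s_I$ over $\C$ with the same top value, and put $f=\sum_{l\le m-k}s(1,l)z^l$. Since $s_f(j,m-k+1)=0$, solving \eqref{eq:Q} column by column gives $s_f=s$ on $\Gamma$, and $s_f(k+1,l)=0$ for $0<l<m-k$. If $e_{k+1}=\dots=e_{k+l-1}=0$, then $s_f(k+1,l)=\pm e_{k+l}e_k^{l-1}$. Hence $e_i=0$ for $k<i<m$, and
\[
f(z)\sum_{j\le k}e_j(-z)^j=1+(-1)^ka_{m-k}e_k\,z^m .
\]
By (b), both $a_{m-k}^k$ and $e_k^{m-k}$ equal the top value. So the right side is undeformed and equals $1-z^m$. A factorization of this polynomial into coprime factors with constant term $1$ has no first order deformation. Thus $s=s_I$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{prop:assembly} to the solutions of Lemma~\ref{lem:positive}, with $\varepsilon=0$. This shows that $\bu_0\in\Nl$. If some factor is not simple, use Proposition~\ref{prop:nonunit} for that factor and Lemma~\ref{lem:positive} for the others. Then $\delta\ne0$, and we obtain a segment in $\Nl$. The remaining assertions are Theorems~\ref{thm:isolated} and~\ref{thm:tower}.
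\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:center}(4), the only factor of $\lambda$ is $\Ol$ itself. Part (1) follows from Theorems~\ref{thm:tower} and~\ref{thm:Gr2}, after scaling and transposition.

For (2), Propositions~\ref{prop:nonunit} and~\ref{prop:assembly} give a segment in $\Nl$ from $\bu_0$ to a boundary point $\bu$. A submanifold of less than half the dimension of $\Ol$ is displaced by a generic element of $U(n)$. So the isotropic fiber $L(\bu)$ is Lagrangian. By Proposition~\ref{prop:CKO} it is not a torus, while the other fibers over the segment are tori.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Let $\bu\in\Nl$. The first three lists are tied by Corollary~\ref{cor:tied}. For the fourth, apply Theorem~\ref{thm:criterion} to the leading and trailing chains. The terms of $\sum_cb_{1c}(b^{-1})_{c4}=0$ then have the degrees $h(1,c-1)+h(4-c,1)$.

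Conversely, assume the conditions. Let $p,q,P,Q,M$ be the values of $h(j,l)-h_{11}jl$ at $(1,2)$, $(2,1)$, $(1,3)$, $(3,1)$, $(2,2)$. Then
\[
(0,p,q),\qquad(2p,M,P),\qquad(2q,M,Q),\qquad(P,Q,p,q)
\]
are tied. By the last condition, there is $r\in\R$ such that $(r,p,q)$ and $(r,P,Q)$ are tied.

We first find $\alpha$ in a valued field with
\[
\deg\alpha=p,\qquad\deg(1-\alpha)=q,\qquad\deg(2\alpha-1)=r .
\]
If $p<q$, then $q=r=0$ and we take $\alpha=T^{-p}$. The case $q<p$ is symmetric. If $p=q$, then $p\ge\max(0,r)$. We scale the $2$-adic valuation so that $\val(2)=p-\max(0,r)$, and take $\alpha=(1+\xi)/2$ for a generic $\xi$ of degree $r$.

The differences between the points $0$, $\alpha^2$ and $(1-\alpha)^2$ have the degrees $2p$, $2q$ and $r$. Assign the numbers $M$, $P$ and $Q$ to these points. Take a point with the smallest number, and add to it a generic element of that degree. By the three tied triples, the resulting element $\beta$ satisfies
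\[
\deg\beta=M,\qquad\deg(\alpha^2-\beta)=P,\qquad\deg((1-\alpha)^2-\beta)=Q .
\]
Now
\begin{gather*}
s(1,1)=1,\qquad s(1,2)=\alpha,\qquad s(2,1)=1-\alpha,\\
s(2,2)=\beta,\qquad s(1,3)=\alpha^2-\beta,\qquad s(3,1)=(1-\alpha)^2-\beta
\end{gather*}
is a solution on the ladder of $\F(4)$. For $\sigma>0$, the solution $T^{-(h_{11}+\sigma)jl}s(j,l)$ has degree $h(j,l)+\sigma jl$. This is the height function of $(u_{i,j}+\sigma(j-i))$, which is an interior point of the polytope of $\lambda+\sigma(3,1,-1,-3)$. Its fiber is non-displaceable by Proposition~\ref{prop:ladder}. Letting $\sigma\to0$, we conclude by Lemma~\ref{lem:closed}.

(2) By Theorem~\ref{thm:Gr2}, each $S_\eta$ is either $\{n\}$ or the set of multiples of a prime divisor of $n$. These sets are nested, so the condition is necessary.

Conversely, let $d$ be a prime divisor of $n$, and take $I=\{1,\zeta\}$ with $\zeta=e^{2\pi i/n}$. Then
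\[
s_I(1,c-1)=\frac{1-\zeta^c}{1-\zeta},\qquad s_I(2,l)=\zeta^l .
\]
Use a valuation above the prime $n/d$. For $0<c<n$, the first expression is a unit if $d\nmid c$. It has one and the same positive valuation for all $c$ divisible by $d$. Proposition~\ref{prop:assembly} now gives the whole segment $0\le\eta\le1$.
\end{proof}

\begin{example}
For the monotone $\F(4)$ with $\lambda=(3,1,-1,-3)$, the center has $(h_{11},h_{12},h_{21})=(1,2,2)$. By Theorem~\ref{thmC}, the set $\Nl$ is the union of three segments. Each is obtained by lowering one of these three numbers by at most $1$. The first is the segment $I_2$ of \cite[Theorem D]{CKO}.
\end{example}

\end{document}
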